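\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The existence problem for doubly-periodic instantons of finite action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cpx}{\mathbb{C}} \newcommand{\real}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}} \newcommand{\proj}{\mathbb{P}^1}
\newcommand{\dual}{\hat{T}} \newcommand{\del}{\overline{\partial}}
\newcommand{\ce}{\mathcal{E}} \newcommand{\cp}{\mathcal{P}}
\newcommand{\cc}{\mathcal{C}} \newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gr}{Gr} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every rank, which asymptotic types and charges are realized
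by unitary instantons of finite action on $T^2\times\real^2$. No decay or
genericity hypothesis is made. For $SU(2)$ we find that nilpotent instantons
exist exactly in charge at least three, which answers a question of Jardim,
and we correct two earlier non-existence statements.
\end{abstract}

\newpage

\section{Introduction} \label{intro}

A {\em doubly-periodic instanton} is an anti-self-dual connection of finite
action on $T^2\times\real^2$. At infinity such a connection approaches a torus
invariant one, so that besides its charge it carries a finite list of
asymptotic parameters. The purpose of this paper is to decide which lists
occur with which charges.

For the group $SU(2)$ and quadratic curvature decay, Biquard and Jardim
\cite{BJ} showed that the behaviour at infinity is either semisimple, with
parameters $(\pm\xi_0,\mu,\alpha)$, or nilpotent. Generic parameters are
realized by the Nahm transform \cite{J1,J2}. Jardim \cite{J3} then took up the
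special values. He constructed instantons of charge one when
$\xi_0\neq-\xi_0$ and $\mu\neq0$, and of every higher charge when $\mu\neq0$.
He also stated several non-existence results, left open the existence of
nilpotent instantons, and conjectured that finite action implies quadratic
decay. In the physics literature, Ford and Pawlowski \cite{FP} studied
rotationally symmetric solutions of charge one, and Hayashi and Tanizaki
\cite{HT} recently approached the group $SU(n)$ by a formal ADHM construction.

The restrictions on rank and decay were removed from the general theory by
Mochizuki \cite{M}, on whose work we rely throughout. He described all
instantons near infinity, found ramified local models whose curvature decays
more slowly than $r^{-2}$, and proved that the Nahm transform is an equivalence
with wild harmonic bundles on the dual torus. This turns our question into a
Deligne--Simpson problem in genus one, with irregular and possibly ramified
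singularities. For regular singularities and generic eigenvalues that problem
is treated in \cite{HLR,Le}, and Lee and Lee \cite{LL} construct stable
parabolic Higgs bundles in genus one when at least two of the flags are
non-trivial. The obstructions we are looking for lie outside these cases. We
know of no earlier solution of the general problem, and we give one in theorem
\ref{ds}.

The answer for instantons consists of two trace conditions, one inequality for
the charge, and three explicit families of types for which the inequality must
be strict. We state it in section \ref{types}, after recalling the
classification at infinity. Section \ref{corr} translates the problem into one
about meromorphic connections, which is solved in section \ref{stokes}.
Section \ref{charge1} deals with charge one and explains where our results
disagree with \cite{J3}. The remaining theorems are proved in section
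\ref{exist}.


\section{Asymptotic types} \label{types}

We identify $T^2\times\real^2$ with $T\times\cpx$, where $T$ is an elliptic
curve. Let $(z,w)$ be the flat coordinates, and put $r=|w|$. A point $\xi$ of
the dual torus $\dual$ is the class of the line bundle $L_\xi$ with Dolbeault
operator $\del+\xi\,d\bar z$. By an {\em instanton} we mean a unitary
anti-self-dual connection $A$ on a Hermitian bundle $E\to T\times\cpx$ of rank
$n$ whose {\em charge}
$$ k=\frac{1}{8\pi^2}\int_{T\times\cpx}|F_A|^2 $$
is finite. The charge is then an integer \cite{M}. An instanton is
{\em irreducible} if it is not a direct sum of two instantons. Instantons of
rank one are flat, since the components of their curvature are square
integrable harmonic functions. Conversely, a flat instanton is a sum of line
bundles.

\paragraph{Filtered Higgs bundles.}
A {\em filtered bundle} on a disc with coordinate $x$ is a meromorphic bundle
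$V$ with an increasing, right continuous family of lattices $\cp_bV$,
$b\in\real$, such that $\cp_{b+1}V=x^{-1}\cp_bV$. When the filtration comes
from a metric, $\cp_bV$ consists of the sections of norm
$O(|x|^{-b-\epsilon})$ for all $\epsilon>0$. The {\em weights} are the $b$ for
which $\Gr_bV=\cp_bV/\cp_{<b}V$ is non-zero. The direct image under
$\varphi_p:v\mapsto x=v^p$ is filtered by
$\cp_b\,\varphi_{p*}V=\varphi_{p*}\cp_{pb}V$.

A filtered bundle with a Higgs field $\theta$ is {\em good} if
\begin{equation} \label{good}
(V,\theta)=\bigoplus_{\fa}\varphi_{p(\fa)*}(V_\fa,\theta_\fa),
\end{equation}
where $\theta_\fa-d\fa$ has a logarithmic pole on every lattice $\cp_bV_\fa$.
Here $\fa\in v^{-1}\cpx[v^{-1}]$ is not fixed by any non-trivial deck
transformation of $\varphi_{p(\fa)}$, and no two of the $\fa$ are Galois
conjugate. Take one $b$ in each class modulo $\zed$, and put the residue of
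$\theta_\fa-d\fa$ on $\Gr_bV_\fa$ in Jordan form. A Jordan block of size $\ell$
and eigenvalue $\rho$ defines a {\em local block} $[\omega,\alpha,\ell]$, where
\begin{equation} \label{local}
\omega=d\fa+\rho\,\frac{dv}{v},\qquad
\alpha=b-\frac{p-1}{2}\in\real/\zed,\qquad p=p(\fa).
\end{equation}
The normalization makes $\alpha$ the sum of the weights $(b-j)/p$,
$0\leq j<p$, that a generator of weight $b$ produces in the direct image.

\begin{thm}[{Mochizuki \cite[\S\S1.1.3, 1.2.3]{M}}] \label{asymp}
Let $A$ be an instanton. For large $r$, the bundle $E$ is the pull-back of a
holomorphic bundle $V$ over the $w$-plane, which has a holomorphic endomorphism
$g$ and a metric $h_V$ with the following properties.
\begin{itemize}
\item[(i)] $\del_A=\del_V+g\,d\bar z$, and $(V,g)$ is an orthogonal sum of
pairs $(V_\xi,g_\xi)$, where the eigenvalues of $g_\xi$ tend to $\xi$ and the
$\xi$ are distinct in $\dual$.
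\item[(ii)] The difference between the metric of $E$ and $h_V$ decays
exponentially, together with its derivatives. The components $F_{z\bar z}$ and
$F_{w\bar w}$ of $F_A$ are $O(r^{-2}(\ln r)^{-2})$.
\item[(iii)] The metric $h_V$ makes $(V,g\,dw)$ a good filtered Higgs bundle at
$x=1/w=0$.
\end{itemize}
\end{thm}

The local blocks of $(V,g\,dw)$ have $\omega=\zeta(w)\,dw$, with
\begin{equation} \label{zeta}
\zeta(w)=\xi+\sum_{j=1}^{p}c_j\,w^{-j/p},\qquad
\gcd\big(\{p\}\cup\{j:c_j\neq0\}\big)=1 .
\end{equation}
Accordingly, we define a {\em block} to be a triple $(\zeta,\alpha,\ell)$ with
$\zeta$ as in (\ref{zeta}), $\alpha\in\real/\zed$ and $\ell\geq1$. We regard
$\xi$ as a point of $\dual$, and we identify expressions $\zeta$ that differ by
the choice of $w^{1/p}$. The block has {\em rank} $p\ell$, {\em state} $\xi$
and {\em residue} $\mu=p\,c_p$. We denote by $m$ the least $j$ with $c_j\neq0$;
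if $\zeta$ is constant, then $p=1$ and we put $m=1$. For $\ell=1$, a model
solution is the direct image, from the $p$-fold cover of the end, of the
abelian connection
$$ d+\zeta\,d\bar z-\bar\zeta\,dz+\frac{ib}{p}\,d\arg w,\qquad
b=\alpha+\frac{p-1}{2}. $$

A {\em type} $\tau$ is a finite formal sum of blocks, and its rank is the sum
of their ranks. By theorem \ref{asymp}, every instanton of rank $n$ has a type
of rank $n$. Types add under direct sums. The determinant of an instanton is
the flat bundle corresponding to the point $\sum p\ell\,\xi$ of $\dual$, so the
$SU(n)$ instantons are those for which this sum vanishes.

\paragraph{The rate of decay.}
The type governs the decay of the curvature. For torus invariant solutions this
is observed in \cite[\S1.1.2]{M}, and the general case follows quickly from
theorem \ref{asymp}.

\begin{prop} \label{decay}
Let $s$ be the minimum of $m/p$ over the blocks of $A$. Then
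$|F_A|=O(r^{-1-s})$, and if $s<1$ then $|F_A|$ is not $o(r^{-1-s})$. In
particular $|F_A|=O(r^{-1-1/n})$ always holds, and $|F_A|=O(r^{-2})$ holds if
and only if all blocks have $p=1$.
\end{prop}
\begin{proof}
Put $g_0=\bigoplus(g_\xi-\xi)$. Up to signs and exponentially small terms, the
components of $F_A$ are the curvature of $h_V$, the commutator $[g_0,g_0^*]$,
and $\nabla_wg_0$ together with its adjoint. The first two are $O(r^{-2})$.
Since a normal nilpotent matrix is zero, homogeneity gives
\begin{equation} \label{normal}
|X|^2\leq c_n\big(\varrho(X)^2+|[X,X^*]|\big)
\end{equation}
for all $n\times n$ matrices $X$, where $\varrho$ is the spectral radius. The
eigenvalues of $g_0$ are $O(r^{-s})$, hence $|g_0|=O(r^{-s})$. Rescale the disc
of radius $r/2$ about $w$ to unit size. There $g_0$ is a holomorphic section of
a bundle with uniformly bounded curvature, so the interior elliptic estimate
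gives $|\nabla g_0|=O(r^{-1-s})$.

If $|F_A|=o(r^{-1-s})$, then integrating $\nabla g_0$ along rays from infinity
gives $|g_0|=o(r^{-s})$. For $s<1$ this is impossible, because $g_0$ has an
eigenvalue asymptotic to $c_mw^{-s}$. Finally, (\ref{zeta}) shows that $m=p$
only when $p=1$.
\end{proof}

For $SU(2)$ and $p=1$ we recover the parameters of \cite{BJ}. In both
descriptions, $\xi_0$ and $\mu$ (up to a constant factor) are read from the
holomorphic bundles $E|_{T\times\{w\}}$, and $\pm\alpha$ are the weights at
infinity. When $\xi_0=-\xi_0$ and $\mu=0$, the nilpotent model of \cite{BJ} is
distinguished from the semisimple one by the fact that $F_{z\bar z}$ is not
$O(r^{-2-\delta})$ for any $\delta>0$. By (\ref{normal}), this happens exactly
when $wg_0$ is not $O(r^{-\delta})$ for any $\delta>0$. That in turn means that
the graded residue is non-zero, so that $\ell=2$.

\paragraph{Statement of results.}
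A type is {\em balanced} if, summing over its blocks,
$$ \sum\ell\mu=0\ \text{ in }\cpx,\qquad
\sum\ell\alpha=0\ \text{ in }\real/\zed. $$
A block is {\em unipotent} if $\zeta$ is constant and $\alpha=0$. It is
{\em flat} if moreover $\ell=1$. The flat blocks are the types of the flat line
bundles, and they are the only balanced types of rank one. We define the
{\em cost} of a block to be
$$ \left\{\begin{array}{ll}
\ell+1 & \text{if the block is unipotent},\\
m\ell & \text{otherwise}.
\end{array}\right. $$
Let $\kappa_\xi(\tau)$ be the total cost of the blocks of $\tau$ with state
$\xi$, and put
$$ \kappa(\tau)=\max_{\xi\in\dual}\kappa_\xi(\tau). $$

A type $\sigma$ is {\em elementary} if $\kappa(\sigma)=1$, that is, if it is a
non-empty sum of blocks of cost one with distinct states. A balanced type
$\tau$ is {\em exceptional} if there are an elementary type $\sigma$ and an
integer $N\geq2$ such that one of the following holds:
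\begin{itemize}
\item[(E1)] $\tau=N\sigma$, and $d\sigma$ is balanced for some $0<d<N$;
\item[(E2)] $\sigma$ is balanced, and $\tau$ is the sum of $N\sigma$ and one
flat block whose state is not a state of $\sigma$;
\item[(E3)] $\sigma$ is balanced, and $\tau$ is obtained from $N\sigma$ by
replacing two copies of one block $(\zeta,\alpha,1)$ with $(\zeta,\alpha,2)$.
\end{itemize}
In each case $N=\kappa(\tau)$. Our main result is the following.

\begin{thm} \label{main}
Let $\tau$ be a type of rank $n\geq2$. An irreducible instanton of type $\tau$
and charge $k$ exists if and only if $\tau$ is balanced and
$$ k\geq\left\{\begin{array}{ll}
\kappa(\tau)+1 & \text{if $\tau$ is exceptional},\\
\kappa(\tau) & \text{otherwise}.
\end{array}\right. $$
There are no exceptional types of rank $2$ or $3$.
\end{thm}

The answer changes slightly when reducible instantons are allowed.

\begin{thm} \label{all}
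The type of every instanton is balanced. Let $\tau$ be a balanced type of rank
$n\geq2$, and let $\tau^\circ$ be obtained from it by deleting the flat blocks.
An instanton of type $\tau$ and charge $k\geq1$ exists if and only if
$k\geq k_0$, where:
\begin{itemize}
\item[(i)] if $\tau^\circ$ is empty, then $k_0=4$ when all the states of $\tau$
coincide, and $k_0=2$ when they do not;
\item[(ii)] if $\tau^\circ$ has the form {\rm(E3)} and has the same set of
states as $\tau$, then $k_0=\kappa(\tau^\circ)+1$;
\item[(iii)] in all other cases, $k_0=\kappa(\tau^\circ)$.
\end{itemize}
\end{thm}

For the group considered in \cite{J3}, the result can be given as a table.

\begin{thm} \label{su2}
The types of $SU(2)$ instantons are the following:
\begin{itemize}
\item semisimple: $(\xi_0+\mu/w,\alpha,1)+(-\xi_0-\mu/w,-\alpha,1)$;
\item nilpotent: $(\xi_0,0,2)$, and twisted nilpotent: $(\xi_0,\frac12,2)$,
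with $\xi_0=-\xi_0$;
\item ramified: $(\xi_0+c\,w^{-1/2},0,1)$, with $\xi_0=-\xi_0$ and $c\neq0$.
\end{itemize}
Each of them occurs in charge $k\geq1$ if and only if $k\geq k_0$, where $k_0$
is given below. The curvature decays quadratically in all cases but the last.
\begin{center}\rm
\begin{tabular}{lllc}
type & & & $k_0$\\ \hline
semisimple & $\xi_0\neq-\xi_0$ & $(\mu,\alpha)\neq(0,0)$ & $1$\\
semisimple & $\xi_0\neq-\xi_0$ & $(\mu,\alpha)=(0,0)$ & $2$\\
semisimple & $\xi_0=-\xi_0$ & $(\mu,\alpha)\neq(0,0)$ & $2$\\
semisimple & $\xi_0=-\xi_0$ & $(\mu,\alpha)=(0,0)$ & $4$\\
nilpotent & & & $3$\\
twisted nilpotent & & & $2$\\
ramified & & & $1$
\end{tabular}
\end{center}
\end{thm}

The twisted nilpotent model, which is not listed in \cite{BJ,J3}, is the tensor
product of the nilpotent one with a flat line bundle of holonomy $-1$ around
the circle at infinity. The first two rows contradict the statements about
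$\mu=0$ in theorems 3 and 5 of \cite{J3}; we return to this in section
\ref{charge1}.

The last row shows that the conjecture of \cite{J3} fails in every charge, as
Mochizuki's ramified models suggest. More generally, for $n\geq2$ the single
block $(w^{-1/n},0,1)$ is balanced and has cost one. Hence {\em the exponent
$1+1/n$ of proposition \ref{decay} is sharp for $SU(n)$ in every positive
charge}.

Lastly, Jardim's description of the charge one moduli space extends to all
ranks and types.

\begin{thm} \label{unit}
Irreducible instantons of charge one exist exactly for the balanced elementary
types. The translation group $T\times\cpx$ acts freely and transitively on the
gauge equivalence classes of charge one instantons of each such type.
\end{thm}


\section{The Nahm and Hitchin-Kobayashi correspondences} \label{corr}

A {\em wild harmonic bundle} on $\dual$ is a solution of Hitchin's equations on
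the complement of a finite set, whose Higgs field has a meromorphic
characteristic polynomial. Its metric extends it to a good filtered Higgs
bundle of degree zero \cite{Mw}. Here the {\em degree} of a filtered bundle is
computed by choosing, at each puncture, a basis compatible with the filtration:
it is the degree of the bundle defined by these bases, minus the sum of their
weights. At a point $\xi\in\dual$ we use the flat coordinate $t$ centred at
$\xi$. We call $\xi$ {\em singular} if some local block there is different from
$[0,0,1]$.

Let $\zeta$ be a non-constant expression (\ref{zeta}). On the branch
$t=\zeta(w)-\xi$, both $v=w^{-1/p}$ and $u=t^{1/m}$ are local coordinates. We
denote by $\omega_\zeta$ the polar part of the form $-w\,dt$ in the coordinate
$u$.

\begin{lem} \label{invert}
The form $\omega_\zeta$ is non-zero and has residue $-\mu$. It is not fixed by
any non-trivial deck transformation of $u\mapsto u^m$, and its Galois orbit
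determines that of $\zeta-\xi$.
\end{lem}
\begin{proof}
We have $\Res(-w\,dt)=\Res(t\,dw)=-p\,c_p$. Moreover
$$ t=v^m\,(u/v)^m,\qquad -w\,dt=-m\,u^{m-p}\,(u/v)^p\,\frac{du}{u}. $$
Thus $\omega_\zeta$ has a pole of order $p-m+1$ and records the $(p-m)$-jet of
$(u/v)^p$, while $\zeta-\xi$ records the $(p-m)$-jet of $(u/v)^m$. Up to deck
transformations, each of them is therefore equivalent to the $(p-m+1)$-jet of
the coordinate change $v\mapsto u$. Each has a non-trivial stabilizer exactly
when this jet commutes with multiplication by some $\epsilon\neq1$ satisfying
$\epsilon^m=\epsilon^p=1$. This is excluded by (\ref{zeta}).
\end{proof}

\begin{thm}[{Mochizuki \cite[\S\S1.2, 3.4.1]{M}}] \label{nahm}
For $k\geq1$, the Nahm transform is a bijection between the isomorphism classes
of:
\begin{itemize}
\item irreducible instantons of charge $k$;
\item irreducible wild harmonic bundles of rank $k$ on $\dual$ with at least
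one singular point.
\end{itemize}
Translations of the instanton correspond to tensor products with the Higgs line
bundles $(L,c\,dt)$, where $(L,c)\in{\rm Pic}^0(\dual)\times\cpx$. The blocks
of the instanton with state $\xi$ give local blocks of the harmonic bundle at
$\xi$ by the rule
\begin{equation} \label{rule}
(\zeta,\alpha,\ell)\ \longmapsto\ \left\{\begin{array}{ll}
{[\omega_\zeta,\alpha,\ell]} & \text{if $\zeta$ is not constant},\\
{[0,\alpha,\ell]} & \text{if $\zeta$ is constant and $\alpha\neq0$},\\
{[0,0,\ell+1]} & \text{if $\zeta$ is constant and $\alpha=0$},
\end{array}\right.
\end{equation}
and all the remaining local blocks at $\xi$ are equal to $[0,0,1]$.
\end{thm}

The rule (\ref{rule}) is Mochizuki's stationary phase formula, written in our
notation. In the first line the weight $b$ changes by $(p-m)/2$ modulo $\zed$,
and this is absorbed by the normalization (\ref{local}). The third line
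expresses the fact that, on the part with $\omega=0$, the space $\Gr_0$ of the
instanton is the image of the residue acting on the space $\Gr_0$ of the
harmonic bundle.

By lemma \ref{invert}, the cost of a block is the rank of its image under
(\ref{rule}). So for $k\geq\kappa(\tau)$ we obtain a list of local blocks of
total rank $k$ at each state $\xi$ of $\tau$, by applying (\ref{rule}) and
adding $k-\kappa_\xi(\tau)$ copies of $[0,0,1]$. We denote this collection of
lists by $\hat\tau_k$. The same lemma shows that $\hat\tau_k$ determines
$\tau$.

\begin{lem} \label{nec}
If an irreducible instanton has type $\tau$ and charge $k\geq1$, then $\tau$ is
balanced and $k\geq\kappa(\tau)$.
\end{lem}
\begin{proof}
The Nahm transform has rank $k$, which gives the inequality. The trace of its
Higgs field is a meromorphic form on $\dual$ with total residue $-\sum\ell\mu$,
so this sum vanishes. Its degree is zero, and is congruent to
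$-\sum\ell\alpha$ modulo $\zed$.
\end{proof}

\paragraph{Meromorphic connections.}
A {\em meromorphic connection} with poles in a finite set $D\subset\dual$ is a
locally free $\mathcal{O}(*D)$-module with a connection $\nabla$. It is
{\em irreducible} if it has no proper non-zero subconnection. A {\em good
filtered connection} has in addition a filtration at each pole, such that the
formal completion decomposes as in (\ref{good}) with $\nabla$ in place of
$\theta$. If its degree is zero, it is called {\em stable} when every proper
non-zero subconnection has negative degree for the induced filtration.

The next theorem is due to Simpson \cite{S} for regular singularities. It was
extended to irregular ones by Sabbah \cite{Sa} and by Biquard and Boalch
\cite{BB}. In the generality needed here it is proved in
\cite[chapters 7--9 and theorem 16.1.1]{Mw}; for ramified $\fa$, the local
comparison is made equivariantly on a Galois cover.

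\begin{thm} \label{hodge}
Passing to the associated flat connection gives a bijection between the
isomorphism classes of irreducible wild harmonic bundles and those of stable
good filtered connections of degree zero. The Jordan blocks of the graded
residues of $\theta$ and $\nabla$ correspond to one another and have the same
sizes. Their irregular parts, weights and eigenvalues are related by
\begin{equation} \label{table}
(\fa,\ b,\ \rho)\ \longmapsto\ (2\fa,\ b+2\re\rho,\ \rho-\bar\rho-b).
\end{equation}
\end{thm}

Let $\tau$ be a non-empty balanced type, let $D$ be its set of states, and let
$k\geq\kappa(\tau)$. Consider a local block $[\omega,\alpha,\ell]$ of
$\hat\tau_k$, with $\omega=d\fa+\rho\,du/u$ and $u^m=t$. Choose a real number
$b\equiv\alpha+(m-1)/2$, and attach to the local block the formal connection
\begin{equation} \label{formal}
\varphi_{m*}\Big(\cpx(\!(u)\!)^{\ell},\ \
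d+2\,d\fa+(\rho-\bar\rho-b+J_\ell)\,\frac{du}{u}\Big),
\end{equation}
where $J_\ell$ is a nilpotent Jordan block. Its formal monodromy has
determinant
\begin{equation} \label{det}
\exp\big(\ell\,(2\pi i\alpha+4\pi\im\rho)\big).
\end{equation}
Let $M_\xi$ be the direct sum of the connections (\ref{formal}) over the local
blocks at $\xi$. The following condition will allow us to forget the
filtrations:
\begin{itemize}
\item[(G)] zero is the only real number in the additive group generated by the
residues of the blocks of $\tau$.
\end{itemize}
It entails no loss of generality. Indeed, a rotation of the $w$-plane takes
instantons to instantons and multiplies all the residues by the same unit
complex number, so (G) holds after all but countably many rotations. Rotations
preserve costs, and they preserve the balanced and the exceptional types.

\begin{prop} \label{reduce}
Assume {\rm(G)}. An irreducible instanton of type $\tau$ and charge $k$ exists
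if and only if there is an irreducible meromorphic connection on $\dual$, with
poles in $D$, whose formal completion at each $\xi\in D$ is isomorphic to
$M_\xi$.
\end{prop}
\begin{proof}
We first compute the degree of a good filtered connection. In each $V_\fa$,
choose a basis compatible with the filtration in which the residue is
triangular. A basis vector $e$ of weight $c$ and eigenvalue $\nu$ gives the
basis vectors $u^je$, $0\leq j<m$, of the direct image. These have weights
$(c-j)/m$. They contribute $\sum_j(\nu+j)/m$ to the residue of the determinant
connection, because the trace of $d\fa$ is exact. By the residue theorem, the
degree is $-\sum(c+\nu)$. Writing $(c,\nu)$ in terms of $(b,\rho)$ by means of
the bijection (\ref{table}), we obtain
\begin{equation} \label{degree}
\deg=-2\sum\rho,
\end{equation}
where the sum is over all the poles and all the vectors $e$.

Suppose that the irreducible connection exists. In each summand (\ref{formal}),
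give the standard basis of $\cpx(\!(u)\!)^\ell$ the weight $b+2\re\rho$. Since
lattices in a meromorphic bundle correspond bijectively to lattices in its
completion, this defines a good filtered connection. Its degree is zero by
(\ref{degree}), as $\tau$ is balanced, and it is stable because it is
irreducible. Theorem \ref{hodge} provides an irreducible wild harmonic bundle
with local blocks $\hat\tau_k$, and theorem \ref{nahm} provides the instanton.

Conversely, an instanton yields a stable good filtered connection $V$ of degree
zero, whose graded residues are obtained from $\hat\tau_k$ by (\ref{table}).
By \cite[\S3]{S}, the logarithmic part of each summand $V_{2\fa}$ amounts to a
monodromy operator together with an invariant filtration indexed by $\real$. A
Jordan block with data $(b,\rho)$ becomes a Jordan block of the same size, with
eigenvalue $\exp(2\pi ib+4\pi\im\rho)$, in the graded piece of index
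$2\re\rho$. By (G), two of the numbers $\rho$ with equal imaginary parts are
equal. Different graded pieces therefore have disjoint spectra, and the
monodromy is conjugate to its associated graded operator. Hence the formal
completion of $V$ at $\xi$ is $M_\xi$.

Finally, let $V'$ be a subconnection of $V$. The formal decomposition by
irregular parts is canonical, so $V'$ is good for the induced filtration. Its
graded pieces are subspaces of those of $V$, invariant under the residues. By
(\ref{degree}), the real number $\deg V'$ is an integer combination of the
residues of $\tau$, and so it vanishes by (G). Stability now forces $V'=0$ or
$V'=V$.
\end{proof}

The idea of moving between Higgs bundles and monodromy in order to solve an
existence problem goes back to Simpson \cite{Sp}. It is also used in
\cite{LL}, and is combined with a variation of the parameters by Shu \cite{Sh}.


\section{Commutators and Stokes matrices} \label{stokes}

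On a punctured torus, the product of the local monodromies is a commutator. We
call a pair of matrices {\em irreducible} if it has no proper non-zero common
invariant subspace. A {\em transvection} is a unipotent matrix $C$ with
$\rk(C-1)=1$.

\paragraph{Commutators of irreducible pairs.}
We shall use two known results. The first is Sourour's theorem \cite{So}: a
non-scalar invertible matrix $C$ is a product of two matrices with arbitrarily
prescribed eigenvalues, provided that the product of all these eigenvalues is
$\det C$. The second is Lusztig's inequality \cite[proposition 1.2]{Lu}. Let
$P\subset GL_k(\cpx)$ be a parabolic subgroup with unipotent radical $U$, let
$x\in P$, and let $\cc'$ be the conjugacy class of the image of $x$ in $P/U$.
Then for every conjugacy class $\cc$ of $GL_k(\cpx)$,
\begin{equation} \label{lusztig}
\dim(\cc\cap xU)\leq\tfrac12(\dim\cc-\dim\cc').
\end{equation}
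The dimension count below is in the spirit of Crawley-Boevey's work on quivers
\cite{CB}.

\begin{lem} \label{comm}
Let $k\geq2$. A matrix $C\in SL_k(\cpx)$ equals $XYX^{-1}Y^{-1}$ for some
irreducible pair $X,Y\in GL_k(\cpx)$ if and only if $C$ is neither a
transvection nor a scalar of order less than $k$.
\end{lem}
\begin{proof}
The scalar and transvection cases are classical. Let $C$ be a scalar of order
$d$. Then $X$ and $Y^d$ commute, so they have a common eigenvector $x$, and the
span of $x,Yx,\dots,Y^{d-1}x$ is invariant. Thus irreducibility requires $d=k$.
When $d=k$, a suitable diagonal matrix and a cyclic permutation form an
irreducible solution.

Let $C$ be a transvection, and put $Y'=Y-y$, where $y$ is an eigenvalue of $Y$.
Then $XY'-Y'X=(C-1)YX$ has rank one; in particular $Y'\neq0$. If $\ker Y'$ is
not invariant under $X$, there is an $x\in\ker Y'$ with
$(XY'-Y'X)x=-Y'Xx\neq0$. The image of $XY'-Y'X$ then lies in the image of $Y'$,
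which is therefore invariant under $X$. In both cases the pair is reducible.

It remains to find an irreducible pair when $C$ is neither a scalar nor a
transvection. Consider the commutator map $GL_k\times GL_k\to SL_k$. The
cokernel of its differential at $(X,Y)$ is dual to the common centralizer of
$X$ and $Y$ in $\mathfrak{sl}_k$, so the map is a submersion at irreducible
pairs. The commutators of irreducible pairs thus form an open set, invariant
under conjugation. We may therefore replace $C$ by a point in the closure of
its conjugacy class, and assume that $C$ is one of the following:
\begin{itemize}
\item[I.] semisimple and not scalar;
\item[II.] a transvection multiplied by a scalar $\lambda\neq1$;
\item[III.] unipotent, of Jordan type $(2,2,1^{k-4})$ if $k\geq4$, or $(3)$ if
$k=3$.
\end{itemize}

Let $\cc$ be the class of $C$. Let $Z$ be the variety of pairs $(X,Y)$ with
commutator in $\cc$ such that $X$ has distinct eigenvalues. By Sourour's
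theorem we can write $C=XX'$, where $X$ has distinct eigenvalues and $X'$ has
their inverses as eigenvalues. Then $X'=YX^{-1}Y^{-1}$ for some $Y$. So the
fibres of $Z\to\cc$ are non-empty, of dimension at least $2k^2-(k^2-1)$, and
\begin{equation} \label{lower}
\dim Z\geq k^2+1+\dim\cc .
\end{equation}

A reducible pair in $Z$ has a composition series with $e\geq2$ factors. Let
$k_1,\dots,k_e$ be their dimensions, let $C_i\in SL_{k_i}$ be the commutators
induced on them, and let $\cc_i$ be the class of $C_i$. There are finitely many
possibilities for the $k_i$ and $\cc_i$. Fix one that occurs, and put
$$ \Delta=\tfrac12\Big(\dim\cc-\sum_i\dim\cc_i\Big). $$
Let $P$ be the stabilizer of the composition series and $U$ its unipotent
radical. The pair is determined by the following data:
\begin{itemize}
\item the flag, which depends on $\dim U$ parameters;
\item the irreducible pairs induced on the factors, which depend on
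$\sum(k_i^2+1+\dim\cc_i)$ parameters, by the submersion property;
\item the lift $X\in P$ of its image in $P/U$, which depends on $\dim U$
parameters;
\item the commutator, which depends on at most $\Delta$ parameters, by
(\ref{lusztig}).
\end{itemize}
Indeed, two matrices $Y$ with the same data differ by an element of $U$ that
commutes with $X$, and such an element is trivial because $X$ has distinct
eigenvalues. Since $k^2=\sum k_i^2+2\dim U$, these reducible pairs form a set
of dimension at most $k^2+e+\dim\cc-\Delta$. In view of (\ref{lower}), it is
enough to prove that $\Delta\geq e$.

\vskip8pt
\noindent{\it Case I.} Here $\Delta=\sum_{i<j}d_{ij}$, where $d_{ij}$ counts,
with multiplicity, the pairs $(x,y)$ of an eigenvalue of $C_i$ and a different
eigenvalue of $C_j$. We claim that $d_{ij}\neq1$. Suppose that $(x,y)$ is the
only such pair. If $k_i,k_j\geq2$, choose further eigenvalues $x'$ of $C_i$ and
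$y'$ of $C_j$; then $x=y'=x'=y$, a contradiction. If, say, $k_i=1$, then $x=1$
and all the other eigenvalues of $C_j$ are $1$, so $y=\det C_j=1$, again a
contradiction. Now join $i$ to $j$ whenever $d_{ij}\neq0$. The resulting graph
is connected, since otherwise all the eigenvalues of $C$ would be equal. Hence
$\Delta\geq2(e-1)\geq e$.

\vskip8pt
\noindent{\it Case II.} Here $\dim\cc=2(k-1)$. We have $k_i\geq2$ for all $i$,
because $\lambda^{k_i}=1$. Since $\sum\rk(C_i-\lambda)\leq1$, there is a $j$
such that $C_i$ is scalar for $i\neq j$ and $\dim\cc_j\leq2(k_j-1)$. Hence
$\Delta\geq k-k_j\geq2(e-1)\geq e$.

\vskip8pt
\noindent{\it Case III.} We have $\sum\rk(C_i-1)\leq2$. By the first part of
the proof, a factor with $k_j\geq2$ has $\rk(C_j-1)\geq2$, so there is at most
one such factor. If $k=3$ there is none, and $\Delta=3=e$. If $k\geq4$, then
$\dim\cc=4k-8$. When all $k_i=1$, this gives $\Delta=2k-4\geq k=e$. Otherwise
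$C_j-1$ has rank two and square zero, so that $\dim\cc_j=4k_j-8$ and
$\Delta=2(k-k_j)=2(e-1)\geq e$.
\end{proof}

\paragraph{Local monodromy.}
We recall the analytic classification of irregular singularities
\cite[chapters 8 and 9]{PS}. The space of solutions of a formal connection $M$
decomposes as $\bigoplus W_q$, where the {\em exponents} $q$ are polynomials
without constant term in a root of $1/t$. The formal monodromy $H$ maps $W_q$
onto $W_{\gamma q}$, where $\gamma$ is the Galois action. If
$q-q'=c\,t^{-a}+\cdots$ with $c\neq0$, the singular directions of the ordered
pair $(q,q')$ form an arithmetic progression in $\real$ of step $2\pi/a$. Those
of $(q',q)$ are obtained from them by adding $\pi/a$.

Fix any half-open interval of length $2\pi$. For each direction in it, choose
an arbitrary {\em Stokes matrix} in $1+\bigoplus\Hom(W_q,W_{q'})$, the sum
being over the pairs for which that direction is singular. Every such choice is
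realized by a convergent meromorphic connection with formal completion $M$. Its
monodromy is conjugate to the product of $H$ and the Stokes matrices, taken in
order, and has determinant $\det H$.

\begin{lem} \label{trace}
If $M$ has more than one exponent, then the trace of the monodromy of a
convergent connection with formal completion $M$ can be any complex number.
\end{lem}
\begin{proof}
Suppose first that $\gamma q\neq q$ for some exponent $q$. Choose an interval
containing a singular direction of $(\gamma q,q)$. Take the Stokes matrix $1+S$
in that direction, with $S\in\Hom(W_{\gamma q},W_q)$, and the identity in all
the others. The trace is $\tr H+\tr(HS)$, and $HS$ is an arbitrary endomorphism
of $W_{\gamma q}$.

Otherwise $H$ preserves each $W_q$, and the orders $a$ are integers. Given
exponents $q\neq q'$, we can choose an interval containing a singular direction
of $(q,q')$ followed by one of $(q',q)$. Take the Stokes matrices $1+S$ and
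$1+S'$ in these directions, with $S\in\Hom(W_q,W_{q'})$ and
$S'\in\Hom(W_{q'},W_q)$, and the identity elsewhere. The trace of
$H(1+S')(1+S)$ is $\tr H+\tr(HS'S)$, which is again arbitrary.
\end{proof}

We can now solve the Deligne--Simpson problem on an elliptic curve.

\begin{thm} \label{ds}
Let $D\subset\dual$ be finite and non-empty. For each $\xi\in D$, let $M_\xi$
be a formal connection of rank $k$ with formal monodromy $H_\xi$, and suppose
that $\prod\det H_\xi=1$. Then there is an irreducible meromorphic connection
with poles in $D$ and formal completions $M_\xi$, unless every $M_\xi$ has a
single exponent and one of the following holds:
\begin{itemize}
\item[(a)] all the $H_\xi$ are scalar, and their product has order less than
$k$;
\item[(b)] all but one of the $H_\xi$ are scalar, and the product of all of
them is a transvection.
\end{itemize}
In these two cases there is no such connection.
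\end{thm}
\begin{proof}
All connections with the given completions arise as follows. Choose a
convergent connection near each $\xi$, and a matrix $C_\xi$ in the conjugacy
class of its monodromy. Let $C\in SL_k$ be the product of the $C_\xi$ in a
fixed order, and choose $X,Y$ with $XYX^{-1}Y^{-1}=C$. Then glue the local
connections to the resulting flat bundle on $\dual\setminus D$. The connection
is irreducible whenever the pair $(X,Y)$ is. The case $k=1$ is now clear, so we
assume that $k\geq2$.

If $B$ and $B'$ are not scalar, the regular function $G\mapsto\tr(GBG^{-1}B')$
on $GL_k$ is non-constant, and hence unbounded. Indeed, the differences of
conjugates of $B$ span a non-zero invariant subspace of $\mathfrak{sl}_k$,
which must be the whole of $\mathfrak{sl}_k$, and $B'$ is not orthogonal to it.
A matrix with given determinant and sufficiently large trace is not scalar. By
induction, we can therefore make $|\tr C|$ arbitrarily large as soon as two of
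the $C_\xi$ are not scalar.

The same is true if some $M_\xi$ has more than one exponent. For by lemma
\ref{trace} we can make $|\tr C_\xi|$ arbitrarily large, and then either all
the other factors are scalar or the previous paragraph applies. Once
$|\tr C|>k$, the matrix $C$ is neither a scalar nor a transvection, and lemma
\ref{comm} provides an irreducible pair.

In the remaining case, every $M_\xi$ has a single exponent and at most one
$H_\xi$ is not scalar. Each local connection is then the tensor product of a
connection of rank one with a regular singular connection. So $C_\xi$ is
conjugate to $H_\xi$, and every flat subbundle on $\dual\setminus D$ extends to
a meromorphic subconnection. A subspace invariant under $X$ and $Y$ is
invariant under $C$, and hence under all the $C_\xi$. The connection is
therefore irreducible if and only if $(X,Y)$ is, and lemma \ref{comm} completes
the proof.
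\end{proof}


\section{Instantons of charge one} \label{charge1}

In charge one the Nahm transform is abelian, and the results of the last
section are not needed.

\paragraph{Proof of theorem \ref{unit}.}
By lemma \ref{nec}, the type must be balanced and elementary. Given such a type
$\sigma$, the collection $\hat\sigma_1$ prescribes one weight and one polar
part at each state. A filtered Higgs bundle of degree zero with these data
consists of a line bundle, whose degree is the sum of the weights, and a
meromorphic form with the given polar parts. The line bundle exists because
$\sum\alpha=0$ in $\real/\zed$, and the form exists because $\sum\mu=0$. Each
such object has a flat metric inducing its filtration, which is unique up to a
constant. These objects form a torsor under ${\rm Pic}^0(\dual)\times\cpx\,dt$,
and the result follows from theorem \ref{nahm}. \qed

\paragraph{The case of vanishing residue.}
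According to theorems 3 and 5 of \cite{J3}, the second of which is attributed
there to \cite[lemma 5.6]{BJ}, there are no $SU(2)$ instantons with
$\xi_0\neq-\xi_0$ and $\mu=0$. Since we assert the contrary, we give a direct
check in the framework of those papers.

Let $x\in T\times\cpx$. The bundle $L_{2\xi_0}$ has no cohomology on
$T\times\proj$, so there is a non-trivial extension
$$ 0\to L_{\xi_0}\to\ce\to L_{-\xi_0}\otimes\mathcal{I}_x\to0 $$
with $\ce$ locally free. It has trivial determinant and $c_2(\ce)=1$, and it
restricts to $L_{\xi_0}\oplus L_{-\xi_0}$ on every torus $T\times\{w\}$ that
does not contain $x$. The subsheaves which enter the stability condition of
\cite{BJ,J3} are of the form $L_{\xi_0}(b)$ or $L_{-\xi_0}(b')$, and their
$\alpha$-degrees are $b-\alpha$ and $b'+\alpha$. A subsheaf of the first kind
lies in $L_{\xi_0}$, so $b\leq0$. One of the second kind injects into
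$L_{-\xi_0}\otimes\mathcal{I}_x$, so $b'\leq-1$. Thus $\ce$ is $\alpha$-stable
for $0<\alpha<\frac12$. By \cite[theorem 0.2]{BJ} it carries an instanton of
charge one, and $\mu=0$ because the restriction to $T\times\{w\}$ is constant
near infinity.

In Case I of the proof of \cite[theorem 3]{J3}, the relation $b+b'=-1$ is taken
to imply that $b$ or $b'$ is positive. The example realizes the overlooked
solution $(b,b')=(0,-1)$. It is also consistent with the rotationally symmetric
instantons of \cite{FP}, since rotational symmetry forces $\mu=0$.


\section{Instantons of arbitrary charge} \label{exist}

It remains to identify the two exceptions of theorem \ref{ds} in terms of
types.

\paragraph{Proof of theorem \ref{main}.}
An irreducible instanton of rank at least two has $k\geq1$. By lemma \ref{nec},
we may assume that $\tau$ is balanced and that $k\geq\kappa(\tau)$. After a
rotation we may also assume (G). By (\ref{det}), the formal connections $M_\xi$
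attached to $\hat\tau_k$ satisfy $\prod\det H_\xi=1$. In view of proposition
\ref{reduce}, we must show that they fall under one of the exceptions of
theorem \ref{ds} exactly when $\tau$ is exceptional and $k=\kappa(\tau)$.

The connection $M_\xi$ has a single exponent if and only if all its local
blocks have $m=1$ and the same $\fa$. In that case a local block
$[\omega,\alpha,\ell]$ contributes to $H_\xi$ a Jordan block of size $\ell$ and
eigenvalue $\exp(2\pi i\alpha+4\pi\im\rho)$. By (G), this eigenvalue determines
$\alpha$ and $\rho$. Let $\tau_\xi$ be the part of $\tau$ with state
$\xi\in D$; it is not empty. From (\ref{rule}) we draw two conclusions.
\begin{itemize}
\item $M_\xi$ has a single exponent and $H_\xi$ is scalar if and only if the
local blocks are $k\,[\omega,\alpha,1]$ with $m=1$. This means that
$\tau_\xi=k\,(\zeta,\alpha,1)$ for a block $(\zeta,\alpha,1)$ of cost one.
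\item $M_\xi$ has a single exponent and $H_\xi$ is a multiple of a transvection
if and only if the local blocks are
$[\omega,\alpha,2]+(k-2)[\omega,\alpha,1]$ with $m=1$. If
$(\omega,\alpha)=(0,0)$, this means that $\tau_\xi$ is a single flat block.
Otherwise it means that $\tau_\xi=(\zeta,\alpha,2)+(k-2)(\zeta,\alpha,1)$ for a
block $(\zeta,\alpha,1)$ of cost one.
\end{itemize}

Suppose that all the states are of the first kind, except for at most one of
the second kind. Let $\sigma$ be the sum of the blocks $(\zeta,\alpha,1)$ of
cost one named above, each taken once. As $n\geq2$, the type $\tau$ is not a
single flat block. So $\sigma$ is non-empty, hence elementary, and
$k=\kappa(\tau)$. The only eigenvalue of $\prod H_\xi$ is
$$ \lambda=\exp\sum_{\sigma}\big(2\pi i\alpha-4\pi\im\mu\big), $$
and by (G) we have $\lambda^d=1$ if and only if $d\sigma$ is balanced. Thus
exception (a) is precisely (E1) with $N=k$, and exception (b) is precisely (E2)
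or (E3) with $N=k$.

For the last assertion, recall that a non-empty balanced type without flat
blocks has rank at least two. This gives $n\geq4$ in cases (E2) and (E3). In
case (E1), the least $d>0$ for which $d\sigma$ is balanced is a proper divisor
of $N$, and again $n\geq4$. \qed

\paragraph{Proof of theorem \ref{su2}.}
An $SU(2)$ instanton of positive charge is irreducible, since instantons of
rank one are flat. A type of rank two consists of two blocks of rank one, or of
one block with $(p,\ell)=(1,2)$, or of one block with $(p,\ell)=(2,1)$.
Requiring it to be balanced and to satisfy $\sum p\ell\,\xi=0$ gives the stated
list. The table records the values of $\kappa(\tau)$, so the result follows
from theorem \ref{main} and proposition \ref{decay}. \qed

\smallskip

The lower bounds $3$ and $4$ in the table can also be checked without the Nahm
transform. Take $\xi_0=\mu=\alpha=0$, and let $\ce$ be the extension of $E$ to
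$T\times\proj$. Stability and Serre duality give
$H^0(\ce)=H^2(\ce(-2))=0$, so that $h^1(\ce(-2))=k$. The space of sections of
$\ce$ over the doubled torus at infinity injects into $H^1(\ce(-2))$. This
space is the kernel of $g$ on $\cp_0V/w^{-2}\cp_0V$, which has dimension $3$ in
the nilpotent case and $4$ in the semisimple one. In particular, the remark in
\cite[section 6]{J3} on semisimple instantons with $\xi_0=-\xi_0$ and $\mu=0$
requires $\alpha\neq0$ when $k$ is $2$ or $3$.

\paragraph{Proof of theorem \ref{all}.}
An instanton is a sum of flat line bundles and of irreducible instantons of
rank at least two. Let $\tau_i$ and $k_i$ be the types and charges of the
latter. The $\tau_i$ are balanced, hence so is $\tau$. For every $\xi$ we have
\begin{equation} \label{sum}
k=\sum_ik_i\ \geq\ \sum_i\kappa_\xi(\tau_i)\ \geq\ \kappa_\xi(\tau^\circ).
\end{equation}

Suppose that $\tau^\circ$ is empty. Each $\tau_i$ then contains at least two
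flat blocks, which gives the lower bounds in (i). Conversely, apply theorem
\ref{main} to two blocks of $\tau$, with different states if possible, and add
flat line bundles. This realizes every $k\geq k_0$.

Suppose now that $\tau^\circ$ is not empty. It is balanced, of rank at least
two. By (\ref{sum}), no charge below $\kappa(\tau^\circ)$ occurs. Applying
theorem \ref{main} to $\tau^\circ$ and adding flat line bundles, we realize
every $k\geq\kappa(\tau^\circ)$, except $k=\kappa(\tau^\circ)$ when
$\tau^\circ$ has the form (E1) or (E3). We treat these cases in turn.

If $\tau^\circ=k\sigma$ has the form (E1), let $d>0$ be least such that
$d\sigma$ is balanced. Then $d$ divides $k$, and $d\sigma$ is not exceptional.
We take $k/d$ copies of an instanton of type $d\sigma$ and charge $d$.

If $\tau^\circ$ has the form (E3), and $\tau$ has a flat block whose state is
not a state of $\tau^\circ$, we add this block to $\tau^\circ$. The resulting
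type still has $\kappa=k$. It is not exceptional, because it contains both a
flat block and a block with $\ell=2$, so theorem \ref{main} applies.

Finally, in case (ii) we have $\kappa_\xi(\tau^\circ)=k$ at every state of
$\tau$. If the instanton existed, equality would hold throughout (\ref{sum}).
Then no $\tau_i$ would contain a flat block, and $\kappa_\xi(\tau_i)=k_i$ for
every $i$ and every state $\xi$ of $\tau$. The type $\tau_i$ containing the
block with $\ell=2$ would thus have the form (E3) with $N=k_i$, contradicting
theorem \ref{main}. \qed


\end{document}
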